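\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ty}{\infty}
\newcommand{\CC}{{\cal C}}
\newcommand{\HH}{{\cal H}}
\newcommand{\TT}{{\cal T}}
\newcommand{\VV}{{\cal V}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

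\begin{document}
\title{Strong stabilization and polynomial growth of Sobolev norms
for the bilinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We construct a smooth stationary feedback
that stabilizes the ground state of the bilinear Schr\"odinger
equation strongly, in $L^2$ and in $H^2$, and attracts every initial
state not orthogonal to it. The result holds in any dimension, for
any potential and a generic dipole moment. For the equation with a
random amplitude, we show that solutions tend weakly to zero in
probability whenever the dipole moment is not constant. Hence there
is no non-trivial stationary measure. For polynomially
non-degenerate noise, we obtain an almost sure polynomial lower bound
for the Sobolev norms on a set of times of density one.}

\tableofcontents

\section{Introduction}

This paper is concerned with the control system
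\begin{align}
i\dot z&=-\Delta z+V(x)z+u(t)Q(x)z,\quad x\in D,\label{E:1}\\
z|_{\p D}&=0,\qquad z(0)=z_0.\label{E:2}
\end{align}
Here $D\subset\R^m$ is a smooth bounded connected open set, the
functions $V,Q\in C^\ty(\overline D,\R)$ are fixed, and the control
$u$ is real. The state stays on the unit sphere $S$ of $L^2$ if it
starts there.

We begin with earlier work. Controllability by open-loop controls has
been studied extensively; see \cite{CMSB,BL,MS,N2} and, for a recent
result with several controls, \cite{N3}. Less is known about
feedback. Finite-dimensional models are stabilized by Lyapunov
methods in \cite{MRT,BCMR}. In infinite dimension these methods meet
the problem of precompactness of trajectories. Beauchard and
Mirrahimi \cite{BM} and Mirrahimi \cite{M} obtain approximate
stabilization, with a feedback depending on the tolerance. Under a
coupling and a non-resonance hypothesis, Nersesyan
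\cite[Theorem 3.3]{N1} gives a feedback for which the solutions issued
from a bounded subset of $H^2$ converge \emph{weakly} in $H^2$ to the
ground state along a sequence of times. Beauchard and Nersesyan
\cite{BN} prove weak convergence of the whole trajectory. In one
dimension, rapid stabilization is known for the linearized equation
\cite{CGM} and locally near the ground state \cite{Ng}.

Our main result, Theorem \ref{T:stab}, improves the theorems of
\cite{N1,BN} in three ways.
\begin{itemize}
\item The convergence is \emph{strong}, with no loss of regularity.
Data in $H^2\cap H^1_0$ converge in $H^2$, data in $L^2$ converge in
$L^2$, and the target is Lyapunov stable in these norms.
\item A single feedback, smooth on $S$ and arbitrarily small, attracts
\emph{all} states not orthogonal to the target. Some exceptional set
is unavoidable.
\item Resonances and multiple eigenvalues are allowed. The hypothesis
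is weaker than that of \cite{N1,BN}, and for \emph{every} $D$ and $V$
it holds for generic $Q$.
\end{itemize}
Our feedback differs from the one in \cite{N1}. We do not decide
whether that particular law converges strongly
\cite[Remark 3.8]{N1}, and we give no rate of convergence.

The feedback is the sum of a damping term, taken from \cite{MRT}, and
a small bias that removes resonances. The implicit definition of the
bias comes from \cite{BCMR}, and its use on finitely many modes at a
time from \cite{BM,N2}. The new point is the proof of compactness. We
multiply the damping term by a gain that vanishes very fast when the
state approaches the target in a weak norm. Away from the target, the
control acts only for a limited total amount, and a commutator
estimate shows that it cannot feed very high frequencies. Near the
target, the gain is so small that classical averaging applies, and
the averaged motion takes energy out of the high modes.

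We then replace $u$ by a random process. Examples of growth of
Sobolev norms for random potentials in one dimension, with rates, are
given in \cite{B,EKS}. In \cite[Theorem 4.7]{N1}, controllability is
used to prove that trajectories are almost surely unbounded in $H^s$,
$s>0$, with no rate. In \cite{N2} it is shown that there is at most
one stationary measure on $S$, and existence is left open. Theorem
\ref{T:growth} replaces the spectral hypotheses of these papers by
the necessary condition that $Q$ be non-constant. It shows that no
stationary measure exists on $S$, and it gives a polynomial rate under
a quantitative hypothesis on the noise. The proof uses the averaged
evolution of Hilbert--Schmidt operators, a tool familiar from
RAGE-type theorems for Markovian potentials \cite{P,BS}. Growth for
random potentials is also the subject of the recent preprint
\cite{HSS}, whose full text we have not been able to consult.

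\bigskip\noindent\textbf{Notation}

\medskip\noindent
The scalar product and norm of $L^2=L^2(D)$ are
$\lag\cdot,\cdot\rag$ and $\|\cdot\|$. We set
$A_\si=-\Delta+V+\si Q$, with domain $H^2\cap H^1_0$, and $A=A_0$.
Rescaling $u$ and adding a constant to $V$, which only changes the
phase of solutions, we assume that $|Q|\le1$ and $A_\si\ge1$ for
$|\si|\le1$. For $s\in[0,2]$, let $X^s$ be the domain of $A^{s/2}$,
with norm $\|z\|_s=\|A^{s/2}z\|$. Thus $X^0=L^2$, $X^1=H^1_0$ and
$X^2=H^2\cap H^1_0$. By interpolation, $Q$ is bounded on $X^s$, and
the norms $\|A_\si^{s/2}z\|$, $|\si|\le1$, are uniformly equivalent.

\section{Preliminaries}

Solutions are understood in the mild sense. The first lemma is a
standard consequence of the Dyson series.

\begin{lemma}\label{L:wp}
For real $u\in L^1_{loc}$ and $z_0\in X^s$, problem \eqref{E:1},
\eqref{E:2} has a unique solution $z(t)=U_t(u)z_0$, which is
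continuous in $X^s$. The operator $U_t=U_t(u)$ is unitary in $L^2$.
It depends smoothly on $u\in L^1(0,t)$ in operator norm, its
derivatives have norm at most one, and its derivative in the
direction $h$ is $-iU_t\int_0^th(\tau)U_\tau^*QU_\tau\,\dd\tau$.
\end{lemma}

The second is Rellich's theorem \cite[Theorem VII.3.9]{K}.

\begin{lemma}\label{L:rel}
There are real-analytic functions $\la_j:\R\to\R$ and
$e_j:\R\to X^2$, $j\ge1$, such that, for every $\si$, the vectors
$e_j(\si)$ form an orthonormal basis of $L^2$ and
$A_\si e_j(\si)=\la_j(\si)e_j(\si)$.
\end{lemma}

We number them so that $\la_1(0)\le\la_2(0)\le\dots$. The lowest
eigenvalue of $A_\si$ is always simple, so it equals $\la_1(\si)$.
Differentiating the eigenvalue equation gives
\begin{equation}\label{E:hf}
\lag Qe_p,e_q\rag=\la_p'\de_{pq}+(\la_p-\la_q)\lag e_p',e_q\rag,
\end{equation}
and in particular $|\la_p'|\le1$. We shall also use unique
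continuation: an eigenfunction of $A$ cannot vanish on a non-empty
open set.

\section{Stabilization of the Schr\"odinger equation}

\subsection{Stabilization result}

Fix $l\ge1$; the ground state corresponds to $l=1$. The target is the
circle $\CC=\{ce_l(0):|c|=1\}$. Let $P_\si$ be the orthogonal
projection onto $e_l(\si)^\perp$, and let $P=P_0$. On $S$, the
quantity $\|Pz\|_s$ is comparable to the $X^s$-distance from $z$
to~$\CC$. Define
\begin{gather*}
\VV_\si(z)=\|P_\si z\|^2,\qquad
F_\si(z)=\Im\big(\lag Qz,e_l(\si)\rag\lag e_l(\si),z\rag\big),\\
M_\si(z)=|\lag z,e_l(\si)\rag|^2\,\|A_\si^{-1}P_\si z\|^2 .
\end{gather*}
For $\|z\|^2\le2$ and $|\si|\le1$ we have $0\le M_\si\le1$ and
$|\p_\si M_\si|\le L$, for some $L\ge1$. Take smooth functions
$\varphi,f:\R\to[0,1]$ vanishing on $(-\ty,0]$, with
$|\varphi'|\le1/(2L)$. By the contraction principle, the equation
$$
\mu=M_{\varphi(\mu)}(z)
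$$
has a unique solution $\mu(z)$. It is smooth and Lipschitz in the ball
$\|z\|^2<2$, and
\begin{equation}\label{E:mu}
\tfrac23M_0(z)\le\mu(z)\le2M_0(z).
\end{equation}
Our feedback is
\begin{equation}\label{E:fb}
u(z)=\si(z)+f(\mu(z))\,F_{\si(z)}(z),\qquad\si(z)=\varphi(\mu(z)).
\end{equation}
Since $u$ is real and Lipschitz, the closed-loop equation
\begin{equation}\label{E:cl}
i\dot z=Az+u(z)Qz,\qquad z(0)=z_0\in S,
\end{equation}
has a unique solution $z\in C(\R,S)$. By Lemma \ref{L:wp}, this
solution is continuous in $X^s$ if $z_0\in X^s$.

\begin{condition}\label{C:p}
The functions $V$ and $Q$ have the following properties.
\begin{enumerate}
\item[(i)] $\lag Qe_l(0),e_j(0)\rag\ne0$ for all $j\ne l$.
\item[(ii)] If $j\ne l$ and $\{p,q\}\ne\{l,j\}$, then the function
$\la_l-\la_j-\la_p+\la_q$ of $\si$ is not identically zero.
\end{enumerate}
\end{condition}

The hypothesis of \cite{N1,BN} requires in addition that none of the
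functions in (ii) vanish at $\si=0$.

\begin{theorem}\label{T:stab}
Assume Condition \ref{C:p} and let $\bar u>0$. Then $\varphi$ and $f$
can be chosen so that $|u|\le\bar u$ on $S$ and, for every
$s\in[0,2]$ and $z_0\in S\cap X^s$, the solution of \eqref{E:cl} has
the following properties.
\begin{enumerate}
\item[(a)] $\|Pz(t)\|_s\le C_s\|Pz_0\|_s$ for all $t\ge0$, where $C_s$
does not depend on $z_0$.
\item[(b)] If $\lag z_0,e_l(0)\rag\ne0$, then $\|Pz(t)\|_s\to0$ as
$t\to\ty$.
\end{enumerate}
If none of the functions in {\rm(ii)} vanishes at $\si=0$, one can
take $\varphi=0$, so that $u(z)=f(M_0(z))F_0(z)$.
\end{theorem}

\begin{remark}
No locally Lipschitz feedback makes $\CC$ both stable and attractive
on the whole of $S$. Otherwise $\CC$ would be forward invariant, and
the compact disc
$\{\zeta e_l(0)+\sqrt{1-|\zeta|^2}\,e_{l+1}(0):|\zeta|\le1\}$ would be
attracted uniformly. For large $t$, the map
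$\zeta\mapsto\lag z(t),e_l(0)\rag$ would then have no zero in the unit
disc, while its winding number on the boundary is one.
\end{remark}

\subsection{Proof of Theorem \ref{T:stab}}

If $M_0(z_0)=0$, then $z(t)=e^{-itA}z_0$, and $z_0$ either lies in
$\CC$ or is orthogonal to it. In this case the theorem is obvious. So
let $M_0(z_0)>0$. By \eqref{E:mu} and backward uniqueness,
$\mu(t):=\mu(z(t))$ is positive for all $t$. We write
$\si(t)=\varphi(\mu(t))$ and $\gamma(t)=f(\mu(t))$. For a functional
$\Phi_\si(z)$ we write $\Phi(t)=\Phi_{\si(t)}(z(t))$. Note that
\begin{equation}\label{E:order}
|F|\le1,\qquad0\le\si\le\mu\le\VV.
\end{equation}
No constant below depends on $z_0$.

\vspace{6pt}\noindent\textbf{Step 1. Differentiation along solutions.}
Duhamel's formula with $\si=\si(t)$ frozen gives
$$
z(t+h)=e^{-ihA_\si}\big(z(t)-ih\gamma(t)F(t)Qz(t)+o(h)\big)
\quad\text{in }X^s.
$$
Let $\Phi\in C^1([0,1]\times X^s)$ be such that $\Phi_\si$ is
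invariant under $e^{-ihA_\si}$ for each $\si$. Then
$$
\Phi(t+h)-\Phi(t)=(\p_\si\Phi+o(1))(\si(t+h)-\si(t))
+h\gamma F\,\dd\Phi_\si[-iQz]+o(h).
$$
Take first $\Phi=M$. Since $|\varphi'\p_\si M|\le1/2$ and
$|\dd M_\si[-iQz]|\le4$, we find that $\mu$ and $\si$ are $C^1$, with
\begin{equation}\label{E:slow}
|\dot\mu|\le8\gamma,\qquad|\dot\si|\le8|\varphi'(\mu)|\gamma.
\end{equation}
Hence $\dot\Phi=\gamma F\,\dd\Phi_\si[-iQz]+\dot\si\,\p_\si\Phi$ for
every such $\Phi$. In particular,
\begin{equation}\label{E:V}
\dot\VV=-2\gamma F^2+\dot\si\,\p_\si\VV.
\end{equation}

\vspace{6pt}\noindent\textbf{Step 2. The energy of high modes.}
Put $\theta=s/2$, $w=A_\si^\theta z$, $r_\tau=(A_\si+\tau)^{-1}$ and
$R_\tau=A_\si r_\tau=1-\tau r_\tau$. For integers $N\ge0$ define
$$
E_N=\lag R_Nw,w\rag.
$$
Thus $E_0=\|w\|^2\ge1$, and $E_N\to0$ as $N\to\ty$ for fixed
$z\in X^s$.

Let $B_1=[A,Q]=-2\nabla Q\cdot\nabla-\Delta Q$ and $B_2=Q$. The
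operators $B_kA_\si^{-1/2}$ are uniformly bounded, and
$$
[R_\tau,Q]=\tau r_\tau B_1r_\tau,\qquad
\p_\si R_\tau=\tau r_\tau B_2r_\tau .
$$
Set $K_k=B_kA_\si^{-1}$ if $\theta=1$, and
$$
K_k=\frac{\sin\pi\theta}{\pi}\int_0^\ty
\tau^\theta r_\tau B_kr_\tau A_\si^{-\theta}\,\dd\tau
\qquad\text{if }0\le\theta<1.
$$
The integrand is compact, with norm at most
$C(1+\tau)^{-\min(2-\theta,3/2)}$. So $K_k$ is compact, and for each
$n\ge1$ it is norm continuous in $(s,\si)\in\Sigma_n\times[0,1]$,
where
$$
\Sigma_n=[0,2-1/n]\cup\{2\}.
$$
We have $[A_\si^\theta,Q]=K_1A_\si^\theta$ and
$\p_\si A_\si^\theta=K_2A_\si^\theta$. This is clear for $\theta=0,1$,
and otherwise it follows from the formula
$A_\si^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\ty
\tau^{\theta-1}R_\tau\dd\tau$ on $X^2$. Step 1 now gives
\begin{equation}\label{E:E}
\dot E_N=\gamma F\lag\Gamma_1w,w\rag+\dot\si\lag\Gamma_2w,w\rag,
\end{equation}
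with the compact self-adjoint operators
\begin{align*}
\Gamma_1&=-i\,(Nr_NB_1r_N+R_NK_1-K_1^*R_N),\\
\Gamma_2&=Nr_NB_2r_N+R_NK_2+K_2^*R_N.
\end{align*}
Here $\|Nr_NB_kr_N\|\le C(1+N)^{-1/2}$. Also, $R_N\to0$ strongly and
uniformly in $\si$, while the $K_k$ form a compact family of compact
operators. Therefore $\|\Gamma_k\|\to0$ as $N\to\ty$, uniformly on
$\Sigma_n\times[0,1]$. This has two consequences. First,
\begin{equation}\label{E:comp}
\{\Gamma_1:N\ge0,\ s\in\Sigma_n,\ \si\in[0,1]\}
\text{ is precompact in operator norm.}
\end{equation}
Second, for each $s$ there are numbers $\varkappa_N\to0$ such that
\begin{equation}\label{E:crude}
|\dot E_N|\le\varkappa_N\gamma E_0.
\end{equation}

\vspace{6pt}\noindent\textbf{Step 3. Blocks.}
Let $\de_n=1/(32n)$. We call $[t',t'']$ a \emph{block of level} $n$ if
$$
\frac1{n+1}<\mu(t')\le\frac1n,\qquad
\int_{t'}^{t''}\gamma\,\dd t=\de_n.
$$
By \eqref{E:slow} and \eqref{E:crude}, on such a block we have
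\begin{equation}\label{E:block}
\mu(t)\in I_n:=[1/(4n),2/n],\qquad E_0(t)\le C_sE_0(t').
\end{equation}
The following proposition is proved in Subsection \ref{S:av}.

\begin{proposition}\label{P:av}
There are functions $\varphi,f\le\bar u/2$ as above, with $f>0$ on
$(0,\ty)$, and numbers $\kappa_n>0$ with the following property. On
every block of level $n$,
\begin{equation}\label{E:drop}
d:=\VV(t')-\VV(t'')\ge\kappa_n\de_n/2,
\end{equation}
and, if $s\in\Sigma_n$, $z_0\in X^s$ and $N\ge0$,
\begin{equation}\label{E:fine}
E_N(t'')-E_N(t')\le C_s\Big(\frac1n+\frac1{N+1}\Big)E_0(t')\,d.
\end{equation}
One can take $\varphi=0$ in the case indicated in Theorem
\ref{T:stab}.
\end{proposition}

Fix these functions. Starting from $t_0=0$, form consecutive blocks
$[t_k,t_{k+1}]$, with levels $n_k$ and drops $d_k$. Each block is
finite because $\min_{I_n}f>0$. On a bounded time interval $\mu$ is
bounded below, hence so is $t_{k+1}-t_k\ge\de_{n_k}$. Thus
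$t_k\to\ty$. By \eqref{E:drop} and \eqref{E:order},
\begin{equation}\label{E:sum}
\sum_kd_k\le\VV(0),\qquad\de_{n_k}\le\mu(t_k)\le\VV(t_k)\le\VV(0).
\end{equation}

Fix $s$ and take any $\nu$ with $s\in\Sigma_\nu$. We use
\eqref{E:fine} if $n_k\ge\nu$, and \eqref{E:crude} with \eqref{E:drop}
if $n_k<\nu$. This gives, for all $k$,
\begin{equation}\label{E:key}
E_N(t_{k+1})-E_N(t_k)\le\e_NE_0(t_k)\,d_k,
\end{equation}
where
$$
\e_N=C_s\inf_{\nu:\,s\in\Sigma_\nu}\Big(\frac1\nu+\frac1{N+1}
+\varkappa_N\max_{n\le\nu}\kappa_n^{-1}\Big)\longrightarrow0
\quad\text{as }N\to\ty.
$$
Iterate \eqref{E:key}, first with $N=0$ and then with general $N$,
and use \eqref{E:crude} inside the last block. In view of
\eqref{E:sum}, we obtain for all $t\ge0$
\begin{align}
E_0(t)&\le E_0(0)\,e^{C_s\VV(0)},\label{E:bd}\\
E_N(t)&\le E_N(0)+C_s(\e_N+\varkappa_N)E_0(0).\label{E:tail}
\end{align}
Moreover, \eqref{E:V} and \eqref{E:slow} give
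\begin{equation}\label{E:Vt}
\VV(t)\le\VV(0)+C\de_{n_k}\le C\VV(0),\qquad t\in[t_k,t_{k+1}].
\end{equation}

\vspace{6pt}\noindent\textbf{Step 4. Conclusion.} Let
$$
y(t)=\|A_\si^{s/2}P_\si z\|^2=E_0-\la_l(\si)^s(1-\VV).
$$
By \eqref{E:order}, \eqref{E:bd} and \eqref{E:Vt}, we have
$\si(t)\le C\VV(0)$ and $y(t)\le y(0)+C_sE_0(0)\VV(0)$. Next,
$\|(P_\si-P)z\|_s\le C\si$ on $S$, and $\si(0)\le2\|Pz_0\|^2$ by
\eqref{E:mu}. Hence
$$
\VV(0)\le C\|Pz_0\|^2,\quad y(0)\le C\|Pz_0\|_s^2,\quad
E_0(0)\le C(1+\|Pz_0\|_s^2).
$$
Since $\|Pz_0\|\le\min(1,\|Pz_0\|_s)$, assertion (a) follows.

By \eqref{E:drop} and \eqref{E:sum}, each level occurs finitely many
times. So $n_k\to\ty$, and $\mu(t)$ and $\si(t)$ tend to zero. As
$\mu(0)>0$, we have $\VV(0)<1$, and \eqref{E:Vt} shows that
$\limsup\VV(t)<1$. The identity $\mu=(1-\VV)\|A_\si^{-1}P_\si z\|^2$
then yields $\|A_\si^{-1}P_\si z\|\to0$. Splitting the spectrum of
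$A_\si$ at $N$, we get
$$
y\le N^{s+2}\|A_\si^{-1}P_\si z\|^2+2E_N.
$$
Let $t\to\ty$ and then $N\to\ty$. By \eqref{E:tail}, $y(t)\to0$, which
proves (b).\qed

\subsection{Proof of Proposition \ref{P:av}}\label{S:av}

For any positive numbers $a_n$, there is a smooth function $\phi$,
zero on $(-\ty,0]$ and positive elsewhere, with $\phi+|\phi'|\le a_n$
on $[0,2/n]$ for all $n$, and with $C^1(\R)$ norm as small as we wish.
Indeed, let $\phi_0(r)=e^{-1/r}$ for $r>0$ and $\phi_0(r)=0$
otherwise, and sum the functions $\phi_0(r-1/k)$ with rapidly
decreasing positive weights. Only the terms with $k>n/2$ contribute
on $[0,2/n]$.

It therefore suffices to fix $n$ and to prove the estimates when
\begin{equation}\label{E:small}
\varphi+|\varphi'|\le a_n,\qquad f+|f'|\le\tilde a_n
\qquad\text{on }I_n.
\end{equation}
Here $a_n$ must not depend on $\varphi$ or $f$, while $\tilde a_n$ may
depend on $\varphi$. We take $\varphi>0$ on $(0,\ty)$, except in the
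last case of the proposition, where we take $\varphi=0$. All
integrals below are over the block.

\vspace{6pt}\noindent\textbf{Step 1. Reduction to finitely many modes.}
Put
$$
c_j=\lag z,e_j(\si)\rag,\qquad
x_j=\lag Qe_j(\si),e_l(\si)\rag\,c_j\bar c_l.
$$
On the block,
$|c_l|^2\sum_{j\ne l}\la_j(\si)^{-2}|c_j|^2=\mu\ge1/(4n)$. Since
$\la_j(\si)\ge\max(1,\la_j(0)-1)$, there is $J_0=J_0(n)\ge l$ such that
$|c_l|^2\sum_{j\le J_0,\,j\ne l}|c_j|^2\ge1/(8n)$. Let
$$
\kappa_n=\frac1{16n}\min_{j\le J_0,\,j\ne l}|\lag Qe_j(0),e_l(0)\rag|^2,
\qquad\e=\frac{\kappa_n}{12n}.
$$
These numbers are positive by Condition \ref{C:p}, (i). If $a_n$ is
small, then for any $J\ge J_0$
\begin{equation}\label{E:W}
W:=\sum_{j\le J,\,j\ne l}|x_j|^2\ge\kappa_n\quad\text{on the block}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of
$e_1(\si),\dots,e_J(\si)$. By Dini's theorem, $\Pi\to1$ strongly as
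$J\to\ty$, uniformly in $\si\in[0,1]$. Set $F^J=F_\si(\Pi z)$ and
$H^J=\lag\Gamma_1\Pi w,\Pi w\rag$. By \eqref{E:comp}, we can fix
$J=J(n)\ge J_0$ such that
\begin{equation}\label{E:tr}
|F-F^J|\le\e,\qquad|\lag\Gamma_1w,w\rag-H^J|\le\e E_0
\end{equation}
for all $N\ge0$, $s\in\Sigma_n$ and $\si\in[0,1]$. Decreasing $a_n$
and using \eqref{E:slow}, we also have
\begin{equation}\label{E:sig}
|\dot\si|\,(1+|\p_\si\VV|)\le\e\gamma.
\end{equation}

\vspace{6pt}\noindent\textbf{Step 2. Averaging.}
Let $\psi_j=\la_j(\si)^{s+1}/(\la_j(\si)+N)$. By construction, $H^J$
is the differential of $E_N$ at $\Pi z$ in the direction $-iQ\Pi z$.
Thus
$$
F^J=\sum_{j\le J,\,j\ne l}\Im x_j,\qquad
H^J=\sum_{p,q\le J}(\psi_q-\psi_p)
\Im\big(\lag Qe_p,e_q\rag c_p\bar c_q\big).
$$
The two terms of $H^J$ with $\{p,q\}=\{l,j\}$ add up to
$2(\psi_l-\psi_j)\Im x_j$. Hence
\begin{equation}\label{E:res}
2(F^J)^2=W+Z_1,\qquad
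F^JH^J=\sum_{j\le J,\,j\ne l}(\psi_l-\psi_j)|x_j|^2+Z_2,
\end{equation}
where $Z_1$ and $Z_2$ are real parts of sums of terms
$$
\omega(\si)\,\xi,\qquad\xi=c_j\bar c_lc_p\bar c_q,\qquad
j,p,q\le J,\quad j\ne l,\quad(p,q)\ne(l,j).
$$
The coefficients $\omega$ are bounded in $C^1[0,1]$ by a constant
depending on $J$, but not on $N$ or $s$. From the equation and
\eqref{E:slow}, $\dot c_j=-i\la_j(\si)c_j+O(\gamma)$. So
$$
\dot\xi=-i\Omega(\si)\xi+O(\gamma),\qquad
\Omega=\la_j-\la_l+\la_p-\la_q.
$$
By Condition \ref{C:p}, (ii), none of these finitely many analytic
functions $\Omega$ vanishes identically. (When $(p,q)=(j,l)$, we have
$\Omega=2(\la_j-\la_l)$, and we use the condition with two equal
indices in place of $p,q$.) Decreasing $a_n$ a last time, we ensure
that they have no zero in $(0,a_n]$.

Now fix $\varphi$. The functions $|\Omega|$ are bounded below on the
compact set $\varphi(I_n)\subset(0,a_n]$. In the case $\varphi=0$, the
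same is true by hypothesis. We integrate by parts in
$$
\int\gamma\omega\xi\,\dd t
=\int\frac{i\gamma\omega}{\Omega}\,\dot\xi\,\dd t
+O\Big(\int\gamma^2\dd t\Big),
$$
using $\gamma\le\tilde a_n$, $|\dot\gamma|\le8\tilde a_n\gamma$,
$|\dot\si|\le4\gamma$ and $\int\gamma\,\dd t\le1$. The result is
bounded by $C(n,\varphi)\tilde a_n$. For small $\tilde a_n$ we
therefore have
\begin{equation}\label{E:Z}
\Big|\int\gamma Z_k\,\dd t\Big|\le\e\de_n,\qquad k=1,2.
\end{equation}

\vspace{6pt}\noindent\textbf{Step 3. The estimates.}
Relations \eqref{E:V} and \eqref{E:W}--\eqref{E:Z} give
$$
\Big|d-\int\gamma W\dd t\Big|\le6\e\de_n\le\frac{\kappa_n\de_n}2
\le\frac12\int\gamma W\dd t.
$$
So $d\ge\frac12\int\gamma W\dd t\ge\kappa_n\de_n/2$, which is
\eqref{E:drop}. In \eqref{E:res} we have
$\psi_l-\psi_j\le\psi_l\le C/(N+1)$. Using \eqref{E:E},
\eqref{E:block} and \eqref{E:tr}--\eqref{E:Z}, we find
$$
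E_N(t'')-E_N(t')\le\frac C{N+1}\int\gamma W\dd t+C_s\e\de_nE_0(t').
$$
Since $\int\gamma W\dd t\le2d$, $\e\de_n\le d/(6n)$ and $E_0\ge1$,
this proves \eqref{E:fine}.\qed

\subsection{Genericity of Condition \ref{C:p}}

\begin{example}
Let $D=(0,1)$, $V=0$, $Q=x^2$ and $l=1$. The hypothesis of
\cite{N1,BN} fails, because $7^2-1^2=8^2-4^2$. On the other hand,
$$
|\lag Qe_1(0),e_j(0)\rag|=\frac{8j}{\pi^2(j^2-1)^2}\quad(j\ge2),\qquad
\la_j'(0)=\frac13-\frac1{2\pi^2j^2}.
$$
If $\la_1-\la_j\equiv\la_p-\la_q$ with $j\ge2$, then
$1-j^{-2}=p^{-2}-q^{-2}$. This forces $p=1$ and $q=j$. So Condition
\ref{C:p} holds.
\end{example}

\begin{proposition}
For any $D$ and $V$, Condition \ref{C:p} with $l=1$ holds for all $Q$
in a residual subset of $C^\ty(\overline D,\R)$.
\end{proposition}

\begin{proof}
It is shown in \cite[Section 2.3, Step 1]{N2} that, for a residual set
of smooth potentials, the ordered Dirichlet eigenvalues $\nu_j$ satisfy
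$\nu_1-\nu_j\ne\nu_p-\nu_q$ whenever $j\ne1$ and $\{p,q\}\ne\{1,j\}$.
If $V+Q$ belongs to this set, then (ii) follows by taking $\si=1$.

For (i), let $e$ be the positive ground state of $A$, and let $E$ be
any other real eigenspace. Denote by $Q_E$ the compression of $Q$ to
$E$. By \eqref{E:hf}, the corresponding vectors $e_j(0)$ diagonalize
$Q_E$. There are countably many $E$, so it suffices to show that the
following open property is dense: $Q_E$ has simple spectrum, and
$\lag Qe,v\rag\ne0$ for each of its eigenvectors $v$.

If $v,v'$ are orthonormal eigenvectors of $Q_E$ with the same
eigenvalue, adding to $Q$ a small multiple of $vv'$ splits this
eigenvalue, because $\int v^2v'^2\dd x>0$. Repeating this, we make the
spectrum simple. Each normalized eigenvector $v(Q)\in E$ is then
locally smooth in $Q$. By first-order perturbation theory, the
differential of $Q\mapsto\lag Qe,v(Q)\rag$ has the form
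$$
Q'\mapsto\int_DQ'\,v\,(e+\chi)\,\dd x,\qquad\chi\in E.
$$
It is non-zero, since $v\ne0$ on a dense set and $e\notin E$. Thus the
zero set of each of these finitely many functions is nowhere dense.
\end{proof}

\section{Randomly forced Schr\"odinger equation}

\subsection{Growth of Sobolev norms}

We now take $u=\beta$ in \eqref{E:1}, where $\beta(t)=\eta_k(t-k)$ for
$t\in[k,k+1)$ and the $\eta_k$ are i.i.d.\ random variables in
$L^2([0,1],\R)$. We write $U_t=U_t(\beta)$. The first condition below
is that of \cite{N1}. The second is used only for the rate.

\begin{condition}\label{C:c}
We have $\eta_k=\sum_{j\ge1}b_j\xi_{jk}g_j$, where $\{g_j\}$ is an
orthonormal basis of $L^2([0,1],\R)$, $b_j>0$ and $\sum b_j^2<\ty$.
The real random variables $\xi_{jk}$ are independent, satisfy
$\E\xi_{jk}^2=1$, and have continuous positive densities $\rho_j$.
\end{condition}

\begin{condition}\label{C:q}
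There are $C,r,\alpha>0$ such that $\sup\rho_j\le Cj^rb_j$ for all $j$,
and every $h\in H^1(0,1)$ lies within $L^2$-distance
$CJ^{-\alpha}\|h\|_{H^1}$ of the span of $g_1,\dots,g_J$, for all $J$.
\end{condition}

For instance, both conditions hold for the trigonometric basis,
standard Gaussian variables and $b_j=j^{-r}$, $r>1/2$. We set
$\|z\|_{H^s}=\ty$ if $z\notin H^s$.

\begin{theorem}\label{T:growth}
Let $V$ be arbitrary, let $Q$ be non-constant, and assume Condition
\ref{C:c}.
\begin{enumerate}
\item[(a)] For any $z\in L^2$ and any compact operator $K$, we have
$\E\|KU_kz\|^2\to0$ as $k\to\ty$. Hence the Dirac mass at $0$ is the
only stationary probability measure on $L^2$, and
$\|U_kz\|_{H^s}\to\ty$ in probability for $z\ne0$ and $s>0$.
\item[(b)] Almost surely, for every $z\ne0$ there is a set of integers
of density one along which $\|U_kz\|_{H^s}\to\ty$ for all $s>0$.
\item[(c)] Assume also Condition \ref{C:q}. Then there is
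$\vartheta=\vartheta(m,r,\alpha)>0$ such that, almost surely, for
every $z\ne0$ and all $k$ in a set of density one,
$$
\|U_kz\|_{H^s}\ge c_s\,k^{\vartheta s}\|z\|\qquad\text{for all }s>0.
$$
The constants $c_s>0$ are deterministic.
\end{enumerate}
\end{theorem}

\begin{remark}
If $Q$ is constant, the noise only changes the phase, so the
hypothesis on $Q$ is necessary. For $z\in H^1_0$, the energy identity
gives $\|U_kz\|_1\le\|z\|_1+C\|\beta\|_{L^1(0,k)}\|z\|=O(k)$ almost
surely. Thus the $H^1$ norm cannot grow faster than polynomially. We
make no attempt to optimize $\vartheta$.
\end{remark}

\subsection{Two lemmas}

Let $\HH$ be the space of Hilbert--Schmidt operators on $L^2$, with
scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. We identify
operators with their kernels in $L^2(D\times D)$. Then
$R\mapsto[Q,R]$ is multiplication by $q(x,y)=Q(x)-Q(y)$. Let $\TT$ be
the set of kernels that are smooth on $\overline D\times\overline D$
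and vanish on its boundary. For $R\in\TT$ and any locally integrable
$\beta$,
\begin{equation}\label{E:heis}
\frac{\dd}{\dd t}\,U_t^*RU_t=iU_t^*\big([A,R]+\beta[Q,R]\big)U_t,
\qquad|[A,R]|\le C\|R\|_{C^2}.
\end{equation}

\begin{lemma}\label{L:obs}
Let $Q$ be non-constant, and let $e$ be a real normalized
eigenfunction of $A$. For $T\ge1$, $\beta\in L^1(0,T)$ and $Z\in\HH$
with $|Z|\le1$, set $Z(t)=U_tZU_t^*$ and
$$
\e=\sup\big\{|([Q,Z(t)],R)|:\ t\in[0,T],\ R\in\TT,\ \|R\|_{C^2}\le1\big\}.
$$
Then
$|\lag Ze,e\rag|\le C_e\big(T^{-1}+\e T^6+\e\|\beta\|_{L^1}\big)$.
\end{lemma}

\begin{proof}
Let $Ae=\la e$. The open set $O=\{x\in D:\nabla Q(x)\ne0\}$ is not
empty. By unique continuation, the orthogonal projection onto
$\ker(A-\la)$ maps $C_0^\ty(O)$ onto the whole of this eigenspace.
Choose a real $\chi\in C_0^\ty(O)$ whose projection is $e$. Then
$(A-\la)v=e-\chi$ has a real solution $v\in C^\ty(\overline D)$
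vanishing on $\p D$, and
$$
[A,e\otimes e]=0,\qquad[A,v\otimes e]=e\otimes e-\chi\otimes e.
$$
Applying \eqref{E:heis} to $e\otimes e$ and to $v\otimes e$, we get
\begin{gather*}
|(Z(t),e\otimes e)-\lag Ze,e\rag|\le C\e\|\beta\|_{L^1},\\
\Big|\int_0^T(Z(t),e\otimes e-\chi\otimes e)\,\dd t\Big|
\le C(1+\e\|\beta\|_{L^1}).
\end{gather*}
It remains to bound $(Z(t),\chi\otimes e)$. For $\de\in(0,1]$, the
kernel $R=(\chi\otimes e)\,q/(q^2+\de^2)$ belongs to $\TT$, and
$\|R\|_{C^2}\le C\de^{-3}$. Since $\nabla Q\ne0$ on the support of
$\chi$, the coarea formula gives
$$
|\chi\otimes e-qR|=\Big|(\chi\otimes e)\frac{\de^2}{q^2+\de^2}\Big|
\le C\de^{1/2}.
$$
Thus $|(Z(t),\chi\otimes e)|\le C(\e\de^{-3}+\de^{1/2})$, and we take
$\de=T^{-2}$.
\end{proof}

For a random element $Z$ of $\HH$, let $\Var Z=\E|Z-\E Z|^2$.

\begin{lemma}\label{L:var}
Let $\zeta$ be a real random variable with $\E\zeta^2\le C_0$ and
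density bounded by $M\ge1$. Let $Z\in C^2(\R,\HH)$ satisfy
$|Z'|,|Z''|\le4$. Then $\E|Z'(\zeta)|\le CM(\Var Z(\zeta))^{1/9}$,
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
It suffices to show that $\E|Z'(\zeta)|\le CM\de^{2/3}$ whenever
$\de\in(0,1]$ and $\Var Z(\zeta)\le\de^6$. Cover
$[-\de^{-1/3},\de^{-1/3}]$ by at most $C\de^{-4/3}$ disjoint intervals
$I$ of length $\de$, and let $p_I$ be the probability that
$\zeta\in I$. The complement of their union and the intervals with
$p_I<\de^2$ have total probability at most $C\de^{2/3}$.

Let $p_I\ge\de^2$, and condition on $\zeta\in I$. The standard
deviation of $Z(\zeta)$ is then at most $\de^2$. That of $\zeta$ is at
least $p_I/(\sqrt{12}M)$, because its conditional density is at most
$M/p_I$. Taylor's formula at any point of $I$ gives
$p_I\sup_I|Z'|\le CM\de^2$. Summing over $I$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:growth}}

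The map $\Psi G=\E\,U_1^*GU_1$ is a contraction of $\HH$. By
independence, $\Psi^kG=\E\,U_k^*GU_k$. For an integer $T\ge1$, put
$$
Z=U_T^*GU_T,\qquad v_T(G)=\Var Z=|G|^2-|\Psi^TG|^2.
$$
Then $v_T$ is a continuous non-negative quadratic form, and
\begin{equation}\label{E:tel}
\sum_{k\ge0}v_T(\Psi^kG)\le T|G|^2.
\end{equation}
By Lemma \ref{L:wp}, the derivative of $Z$ with respect to $\beta$ in
the direction $h$ is
\begin{equation}\label{E:der}
i\int_0^Th(t)Y(t)\,\dd t,\qquad
Y(t)=[U_t^*QU_t,Z]=U_t^*[Q,Z(t)]U_t.
\end{equation}
Let $\Pi_\Lambda$ be the spectral projection of $A$ on
$[0,\Lambda^2]$. Weyl's bound gives $|\Pi_\Lambda|\le C\Lambda^{m/2}$.
Moreover, for $\Lambda\ge1$,
\begin{equation}\label{E:sob}
\|\Pi_\Lambda z\|\le\|z\|/2\quad\Longrightarrow\quad
\|z\|_{H^s}\ge c_s\Lambda^s\|z\|.
\end{equation}
This is clear for $s<1/2$, where $X^s=H^s$, and it follows for larger
$s$ by interpolation.

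\vspace{6pt}\noindent\textbf{Step 1. Proof of (a).}
Let $G=\Pi_\Lambda$, and let $G_\ty$ be a weak limit point of
$\Psi^kG$ in $\HH$. Then $G_\ty\ge0$. By \eqref{E:tel} and weak lower
semicontinuity, $v_T(G_\ty)=0$ for all $T$. Under Condition
\ref{C:c}, the law of $\beta$ has full support in $L^2(0,T)$. Hence
$U_T(u)^*G_\ty U_T(u)$ does not depend on $u$.

Formula \eqref{E:der} at $u=0$ now shows that Lemma \ref{L:obs}
applies with $\beta=0$ and $\e=0$ to a multiple of
$Z=e^{iTA}G_\ty e^{-iTA}$. So
$\lag G_\ty e,e\rag=\lag Ze,e\rag=O(1/T)$ for every real eigenfunction
$e$. Letting $T\to\ty$ and using $G_\ty\ge0$, we get $G_\ty=0$. Thus
$\Psi^kG\rightharpoonup0$, and
$$
\E\|\Pi_\Lambda U_kz\|^2=\lag(\Psi^kG)z,z\rag\to0.
$$
The same holds with a compact $K$, since $K\Pi_\Lambda\to K$ in norm.
Integrating $\E\min(1,\|\Pi_\Lambda U_kz\|)$ against a stationary
measure shows that this measure is concentrated at $0$. The last
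claim follows from \eqref{E:sob}.

\vspace{6pt}\noindent\textbf{Step 2. Proof of (b).}
Let $z_k=U_kz$. For any $G\in\HH$, the variables
$\lag Gz_{k+1},z_{k+1}\rag-\lag(\Psi G)z_k,z_k\rag$ are bounded
martingale differences, so their Ces\`aro means tend to zero almost
surely. Applying this to the operators $\Psi^j\Pi_\Lambda$, we get for
every $J$
$$
\limsup_{n\to\ty}\frac1n\sum_{k<n}\|\Pi_\Lambda z_k\|^2
\le\Big|\frac1J\sum_{j<J}\Psi^j\Pi_\Lambda\Big|\,\|z\|^2
\quad\text{almost surely}.
$$
By the mean ergodic theorem and Step 1, the right-hand side tends to
zero as $J\to\ty$. So on one event of full probability, the left-hand
side vanishes for all integers $\Lambda$ and all $z$ in a countable
dense set. By unitarity, it then vanishes for all $z$. The bounded
sequence $\sum_\Lambda2^{-\Lambda}\|\Pi_\Lambda z_k\|^2$ thus has
Ces\`aro limit zero, and hence tends to zero along a set of density
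one. We conclude by \eqref{E:sob}.

\vspace{6pt}\noindent\textbf{Step 3. A quantitative estimate.}
Assume Condition \ref{C:q}. Let $|G|\le1$ and
$J=\lceil T^{31/\alpha}\rceil$, and set
$$
Y_{jk}=\int_0^1g_j(t)Y(k+t)\,\dd t,\qquad
y=\sum_{j\le J,\ k<T}|Y_{jk}|.
$$
By \eqref{E:der}, $iY_{jk}$ is the derivative of $Z$ with respect to
$\zeta=b_j\xi_{jk}$, whose density is at most $Cj^r$. We apply Lemma
\ref{L:var} conditionally on all the other variables. The mean of the
conditional variance is at most $v_T(G)$, so Jensen's inequality gives
\begin{equation}\label{E:y}
\E y\le CTJ^{r+1}v_T(G)^{1/9}.
\end{equation}

Suppose that $\|\beta\|_{L^2(0,T)}\le T$. This fails with probability
at most $C/T$. Let $\tau=T^{-16}$ and $t_0\in[k,k+1]\subset[0,T]$.
Choose $h\ge0$ on $[0,1]$ with integral one, supported within distance
$\tau$ of $t_0-k$, such that $\|h\|_{L^2}\le C\tau^{-1/2}$ and
$\|h\|_{H^1}\le C\tau^{-3/2}$. Expanding $h$ in the basis $\{g_j\}$ and
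using $|Y|\le2$, we obtain
$$
\Big|\int_0^1h(t)Y(k+t)\,\dd t\Big|
\le C(\tau^{-1/2}y+J^{-\alpha}\tau^{-3/2})\le C(T^8y+T^{-7}).
$$
Let $R\in\TT$, $\|R\|_{C^2}\le1$ and $R_t=U_t^*RU_t$. By
\eqref{E:heis}, both $R_t$ and
$$
([Q,Z(t)],R)=(Y(t),R_t)=(Z,U_t^*[Q,R]U_t)
$$
vary by at most $C\tau^{1/2}T=CT^{-7}$ for $t\in[0,T]$ with
$|t-t_0|\le\tau$. Therefore
$$
([Q,Z(t_0)],R)=\Big(\int_0^1h(t)Y(k+t)\,\dd t,\ R_{t_0}\Big)+O(T^{-7}).
$$
So Lemma \ref{L:obs} applies with $\e\le C(T^8y+T^{-7})$, and it gives
$|\lag Ze,e\rag|\le C_e(T^{-1}+T^{14}y)$. Taking expectations and
using \eqref{E:y}, we arrive at
\begin{equation}\label{E:poinc}
|\lag(\Psi^TG)e,e\rag|\le C_e\big(T^{-1}+T^pv_T(G)^{1/9}\big),
\qquad p=15+\frac{31(r+1)}\alpha.
\end{equation}

\vspace{6pt}\noindent\textbf{Step 4. Proof of (c).}
Apply \eqref{E:poinc} to $\Psi^kG$ and average over $k<n$. By
\eqref{E:tel} and H\"older's inequality,
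$$
\frac1n\sum_{k<n}|\lag(\Psi^kG)e,e\rag|
\le\frac Tn+C_e\Big(\frac1T+T^p\Big(\frac Tn\Big)^{1/9}\Big).
$$
With $a=1/(9p+10)$ and $T=\lceil n^a\rceil$, the right-hand side is at
most $C_en^{-a}$, uniformly in $|G|\le1$. Let $\vartheta=a/m$. Since
$|\Pi_{n^\vartheta}|\le Cn^{a/2}$, we get
$$
\E\,\frac1n\sum_{k<n}\|\Pi_{n^\vartheta}U_ke\|^2\le C_en^{-a/2}.
$$
This bound is summable over dyadic $n$, and $\Pi_\Lambda$ increases
with $\Lambda$. Hence, almost surely,
\begin{equation}\label{E:fin}
\lim_{n\to\ty}\frac1n\sum_{k<n}\|\Pi_{k^\vartheta}U_kz\|^2=0
\end{equation}
for every $z$ in a real eigenbasis of $A$. By linearity and unitarity,
\eqref{E:fin} holds on the same event for all $z\in L^2$. For $z\ne0$,
it follows that $\|\Pi_{k^\vartheta}U_kz\|\le\|z\|/2$ on a set of
density one, and \eqref{E:sob} gives (c).\qed

\end{document}
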